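\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of the existence of infinitely many solutions for the prescribed boundary mean curvature problem in $\mathbb B^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Zhao proved that for $N\ge5$ the problem
\[
\begin{cases}
-\Delta u=0,\quad u>0&\text{in }\mathbb B^N,\\
\partial_\nu u+\frac{N-2}2u=\frac{N-2}2\widetilde K u^{\frac N{N-2}}&\text{on }\mathbb S^{N-1}
\end{cases}
\]
has infinitely many non-symmetric solutions if $\widetilde K>0$ is rotationally symmetric and has a local maximum of order $m\in[2,N-2)$ between the poles. We give a short proof. A partition of unity turns the problem for $k$ bubbles into one integral equation on the sphere, whose linear part does not depend on $k$. One application of Schauder's theorem solves this equation and selects the position and height of the bubbles.
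\end{abstract}

\section{Introduction}\label{s1}

The prescribed boundary mean curvature problem on the unit ball asks for a scalar-flat metric, conformal to the Euclidean one, in which the boundary has a given mean curvature $\widetilde K$. After a conformal map onto the half-space, and up to a constant factor in the unknown, it reads
\begin{equation}\label{P}
\begin{cases}
\Delta u=0,\quad u>0&\text{in }\R^N_+,\\
\partial_\nu u=K u^{\frac N{N-2}}&\text{on }\partial\R^N_+=\R^{N-1},\\
u\in D^{1,2}(\R^N_+).
\end{cases}
\end{equation}
Here $\nu$ is the outer normal and $K$ is $\widetilde K$ in the new coordinates.

The exponent is critical for the trace embedding, and there is an obstruction of Kazdan--Warner type \cite{E}. Existence results were obtained by Chang, Xu and Yang \cite{CXY} for nearly constant curvature, and by Escobar and Garcia \cite{EG} and Djadli, Malchiodi and Ould Ahmedou \cite{DMA} in dimensions three and four. Wang and Zhao \cite{WZ} studied radial functions $K=K(r)$ under the following hypothesis: \emph{$K$ is positive and bounded, and}
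\begin{equation}\label{K}
K(r)=K(r_0)-c_0|r-r_0|^m+O(|r-r_0|^{m+\theta})\quad\text{as }r\to r_0,\tag{K}
\end{equation}
\emph{for some $r_0,c_0,\theta>0$ and $m\in[2,N-2)$.} Our aim is a simpler proof of their main result.

\begin{theorem}[Wang--Zhao]\label{t1}
Let $N\ge5$ and let $K$ satisfy \eqref{K}. Then \eqref{P} has infinitely many solutions whose boundary values are not radial.
\end{theorem}

\begin{remark}
Apart from \eqref{K} we use only the measurability of $K$. The solutions are weak solutions, continuous up to the boundary. By standard regularity theory they are classical if $K$ is locally H\"older continuous.
\end{remark}

Multiplying $u$ by a constant and decreasing $\theta$, we may assume that $K(r_0)=1$ and $\theta\le1/N$. For a large integer $k$ put
\[
n=N-2,\qquad p=1+\frac2n,\qquad \mu=k^{\frac n{n-m}},\qquad K_\mu(y)=K\Big(\frac{|y|}\mu\Big).
\]
The function $\mu^{n/2}u(\mu\,\cdot)$ solves \eqref{P} if $u\in D^{1,2}(\R^N_+)$ is a positive solution of
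\begin{equation}\label{Pmu}
\Delta u=0\ \text{ in }\R^N_+,\qquad \partial_\nu u=K_\mu u^p\ \text{ on }\R^{N-1}.
\end{equation}
Let $Q$ be the rotation by $2\pi/k$ in the $(y_1,y_2)$-plane and let $x_j=rQ^{j-1}e_1\in\R^{N-1}$. For $y=(\bar y,y_N)$ set
\[
U_j(y)=\Big[\frac{n\Lambda}{(1+\Lambda y_N)^2+\Lambda^2|\bar y-x_j|^2}\Big]^{n/2},
\qquad W=W_{r,\Lambda}=\sum_{j=1}^kU_j .
\]
We call a function \emph{even} if it is invariant under the simultaneous change of sign of the coordinates with indices $2,\dots,N-1$. Theorem \ref{t1} will follow from a more precise statement.

\begin{theorem}\label{t2}
Let $N\ge5$ and let $K$ satisfy \eqref{K}. There are $\bar\theta>0$ and $L_1>L_0>0$ such that, for every large $k$, problem \eqref{Pmu} has a positive solution $u_k=W_{r_k,\Lambda_k}+\phi_k\in D^{1,2}(\R^N_+)$ with
\[
|r_k-\mu r_0|\le\mu^{-\bar\theta},\qquad L_0\le\Lambda_k\le L_1,\qquad
|\phi_k|\le\mu^{-\bar\theta}\,W_{r_k,\Lambda_k}\ \text{ in }\overline{\R^N_+}.
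\]
The function $\phi_k$ is even and $Q$-invariant, and $\|\phi_k\|_\infty\to0$.
\end{theorem}

\begin{remark}
This contains the refined existence theorem of \cite{WZ}. The pointwise bound of $\phi_k$ by a small multiple of $W$ is an additional conclusion.
\end{remark}

The approximation $W$ and the use of $k$ as the large parameter are due to Wei and Yan \cite{WY}, who treated the scalar curvature problem. The proof in \cite{WZ} follows their method. It inverts the operator linearized at $W$, uniformly in $k$, in weighted norms with $k$ centers. It then applies the contraction principle, expands the reduced energy and one of its derivatives, and ends with a min-max argument. Later work on fractional equations \cite{GN,DG} follows the same scheme; note that \eqref{P} corresponds to the half-Laplacian. Peng, Wang and Wei \cite{PWW} locate the bubbles by local Pohozaev identities, but keep the linear theory. Concerning the range of $m$, Ji and Pu \cite{JP} recently constructed a scalar curvature with $m=N-2$, not required to be radial, that admits only finitely many solutions. They indicate an analogue for \eqref{P}.

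We do not linearize at $W$. We split the nonlinearity by the partition of unity $U_j^p/\sum_iU_i^p$ and solve for one piece only. Viewed on the sphere, this is a perturbation of the equation of a \emph{single} bubble, with coefficient $K_\mu\Theta$, where
\[
\Theta=\frac{W^p}{U_1^p+\dots+U_k^p}.
\]
The error is $O(\mu^{-m})$ in $L^1$ and, trivially, $O(k^{2/n})$ in $L^\infty$. By interpolation its potential is uniformly small as soon as $k^2\mu^{-m}\to0$, and this holds because $m\ge2$. So no linear theory for many bubbles is needed, and neither are energy expansions or derivatives of the correction with respect to the parameters. The outside tools are classical potential theory, the Fredholm alternative and Schauder's fixed point theorem.

Several ingredients have precedents. Del Pino, Musso, Pacard and Pistoia \cite{DMPP} write the correction as a sum of rotated copies of one function and an outer part, using cut-off functions. Reduction to the first spherical harmonics is the basis of the perturbation results in \cite{CY,CXY}. The transfer of the Riesz kernel to the sphere is as in Lieb \cite{L}, and the sign conditions in our fixed point argument are those of Miranda \cite{M}.

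Section \ref{s2} estimates $K_\mu\Theta$. Section \ref{s3} derives the equation on the sphere and treats its linear and nonlinear parts. Section \ref{s4} computes the two solvability conditions, and Section \ref{s5} proves the theorems. The appendix proves three classical facts about the single layer potential.

\section{Preliminary estimates}\label{s2}

Put $h=k/\mu$, $\e=\mu^{-m}$ and $\rho=h^{\theta/2}$. All three tend to zero as $k\to\infty$. By the choice of $\mu$, and since $m\ge2$,
\begin{equation}\label{scales}
\e=h^n,\qquad k^2\e\le h^2 .
\end{equation}
We write
\[
r=\mu r_0+\frac t\Lambda,\qquad (t,\Lambda)\in D=[-t_0,t_0]\times[L_0,L_1].
\]
The numbers $t_0\in(0,1]$, $L_0$ and $L_1$ will be fixed in Section \ref{s4} in terms of $N,m,c_0,r_0$ alone. Throughout, $k$ is large. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $N$, $K$ and $D$.

On the boundary $\R^{N-1}$ we use the variables
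\[
z=\Lambda(y-x_1),\qquad \jb z=(1+|z|^2)^{1/2},\qquad
\omega=\frac{(2z,\,|z|^2-1)}{\jb z^2}\in S:=\mathbb S^{N-1},
\]
and we regard a function of any one of $y,z,\omega$ as a function of the others. Evenness means the same in all three variables. The norms $\|\cdot\|_q$ refer to the normalized surface measure of $S$,
\[
\mathrm d\sigma=2^{N-1}|S|^{-1}\jb z^{-2(N-1)}\dd z .
\]
Since $\jb z^n\dd\sigma$ is a multiple of $\jb z^{-N}\dd z$,
\begin{equation}\label{tail}
\int_{|z|\ge\lambda}\jb z^n\dd\sigma\le\frac C{1+\lambda}\qquad(\lambda\ge0).
\end{equation}

With $\xi_j=\Lambda(x_j-x_1)$ we have $U_j=(n\Lambda)^{n/2}\jb{z-\xi_j}^{-n}$ on the boundary, and
\[
|\xi_j|=2\Lambda r\sin\frac{(j-1)\pi}k\ge\frac ch\min\{j-1,\,k+1-j\}.
\]
As $n/2>1$, it follows that
\begin{equation}\label{sums}
\sum_{j=2}^k|\xi_j|^{-n/2}\le C\e^{1/2},\qquad
\sum_{j=2}^k|\xi_j|^{-n}=\e B_k\Lambda^{-n}\big(1+O(\mu^{-1})\big),
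\end{equation}
where $B_k=\sum_{j=1}^{k-1}\big(2r_0k\sin\frac{j\pi}k\big)^{-n}$. The numbers $B_k$ lie between the positive constants $(2\pi r_0)^{-n}$ and $2\sum_{j\ge1}(4r_0j)^{-n}$.

\begin{lemma}\label{l1}
On $\R^{N-1}$ we have $1\le\Theta\le k^{2/n}$ and
\begin{gather}
|K_\mu\Theta-1|+\Theta\Big(1-\frac{U_1}W\Big)\le C\e\jb z^n,\label{point}\\
W\le\max_jU_j+C\e.\label{Wmax}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $\Theta$ are the inequalities $\sum U_j^p\le W^p\le k^{p-1}\sum U_j^p$. For $j\ge2$, one of $|z|$ and $|z-\xi_j|$ is at least $|\xi_j|/2$. Hence
\[
a_j:=\frac{\min\{U_1,U_j\}}{U_1}\le2^n\jb z^n|\xi_j|^{-n}.
\]
Let $T=\sum_{j\ge2}a_j$. Since $a_j\le1$, we also have $T\le\sum_{j\ge2}a_j^{1/2}$. The two parts of \eqref{sums} therefore give
\[
T+T^2\le C\e\jb z^n .
\]
Now $U_j\le a_j\max_iU_i$ for $j\ge2$, and $p\le2$. Thus
\[
\Theta\le\Big(\frac W{\max_iU_i}\Big)^p\le(1+T)^2,\qquad 1-\frac{U_1}W\le T .
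\]
So both $\Theta-1$ and $\Theta(1-U_1/W)\le(\Theta-1)+T$ are at most $C\e\jb z^n$.

Next, $K_\mu=K\big(r_0+s/(\Lambda\mu)\big)$, where
\begin{equation}\label{s}
s=|\Lambda re_1+z|-\Lambda r+t,\qquad |s|\le|z|+1 .
\end{equation}
Since $K$ is bounded and $m<n$, \eqref{K} gives $|K_\mu-1|\le C\e|s|^m\le C\e\jb z^n$ everywhere. As $K_\mu\Theta-1=K_\mu(\Theta-1)+(K_\mu-1)$, this proves \eqref{point}.

By symmetry it suffices to check \eqref{Wmax} where $U_1=\max_jU_j$. There $W=U_1+U_1T\le U_1+C\e$.
\end{proof}

\begin{lemma}\label{l2}
We have $\|K_\mu\Theta-1-\e H\|_1\le C\rho\e$, where
\[
H=pB_k\Lambda^{-n}\jb z^n-c_0\Lambda^{-m}|z_1+t|^m .
\]
\end{lemma}

\begin{proof}
By \eqref{point}, \eqref{tail} and $|H|\le C\jb z^n$, the region $|z|\ge h^{-1/2}$ contributes at most $C\e h^{1/2}\le C\rho\e$.

Let $|z|\le h^{-1/2}$. Then $\jb{z-\xi_j}=|\xi_j|(1+O(h^{1/2}))$ for $j\ge2$, so \eqref{sums} yields
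\[
\tau:=\sum_{j=2}^k\frac{U_j}{U_1}=\e B_k\Lambda^{-n}\jb z^n\big(1+O(h^{1/2})\big).
\]
In particular $\tau=O(h^{n/2})$ and $\tau^{p-1}=O(h)$. Since $\sum_{j\ge2}(U_j/U_1)^p\le\tau^p$,
\[
\Theta=\frac{(1+\tau)^p}{1+O(\tau^p)}=1+p\tau+O(\tau^p)
=1+\e pB_k\Lambda^{-n}\jb z^n+O(\rho\e\jb z^n).
\]
Moreover $\jb z/\mu=O(h^{1/2})$, because $1/\mu\le h$. So \eqref{s} gives $s/\mu=O(h^{1/2})$ and $s=z_1+t+O(|z|^2/\mu)=z_1+t+O(h^{1/2}\jb z)$. By \eqref{K},
\[
K_\mu=1-\e c_0\Lambda^{-m}|s|^m\big(1+O(\rho)\big)
=1-\e c_0\Lambda^{-m}|z_1+t|^m+O(\rho\e\jb z^n).
\]
We multiply the two expansions and use $\e\jb z^n=O(h^{n/2})=O(\rho)$. This gives $K_\mu\Theta=1+\e H+O(\rho\e\jb z^n)$ for $|z|\le h^{-1/2}$, and \eqref{tail} finishes the proof.
\end{proof}

\section{Linearized and nonlinear problem}\label{s3}

We use the Neumann potential of the half-space and the single layer potential of the sphere,
\[
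Pg(y)=\frac2{n|S|}\int_{\R^{N-1}}\frac{g(y')}{|y-y'|^n}\dd y',\qquad
Gf(\omega)=\int_S\frac{f(\omega')}{|\omega-\omega'|^n}\dd\sigma(\omega').
\]
If $\jb y^Ng$ is bounded, then $g$ lies in $L^{2(N-1)/N}(\R^{N-1})$, the dual of the critical trace space. In this case $Pg$ is the weak solution in $D^{1,2}(\R^N_+)$ of $\Delta u=0$, $\partial_\nu u=g$. It is continuous in $\overline{\R^N_+}$ and vanishes at infinity. The properties of $G$ that we need are in Lemma \ref{lG}.

Let $\psi\in C(S)$ with $\|\psi\|_\infty\le\frac12$. Regarding $\psi$ as a function of $y$, define
\[
M\psi(y)=\sum_{j=1}^k\frac{U_j(y)}{W(y)}\,\psi(Q^{1-j}y),\qquad
R=R(\psi,t,\Lambda)=K_\mu\Theta\,(1+M\psi)^p-1-p\psi .
\]
The weights $U_j/W$ add up to one, so
\begin{equation}\label{M}
|M\psi|\le\|\psi\|_\infty,\qquad |M\psi-\psi|\le2\|\psi\|_\infty\Big(1-\frac{U_1}W\Big).
\end{equation}
Since $U_j=U_1\circ Q^{1-j}$, the function $M\psi$ is $Q$-invariant. The change of signs that defines evenness preserves $U_1$ and conjugates $Q$ to $Q^{-1}$. Hence $M\psi$ and $R$ are even if $\psi$ is.

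\begin{proposition}\label{p1}
Suppose that $\psi\in C(S)$, $\|\psi\|_\infty\le\frac12$ and
\begin{equation}\label{eq}
\psi-pG\psi=GR(\psi,t,\Lambda).
\end{equation}
Then \eqref{Pmu} has a $Q$-invariant solution $u\in D^{1,2}(\R^N_+)$ with $|u-W|\le\|\psi\|_\infty W$ in $\overline{\R^N_+}$. In particular $u>0$. If $\psi$ is even, so is $u$.
\end{proposition}

\begin{proof}
Let $v=W(1+M\psi)$ on $\R^{N-1}$. Since $G1=1$, equation \eqref{eq} says that $1+\psi=G[K_\mu\Theta(1+M\psi)^p]$. We multiply by $U_1$ and use Lemma \ref{lG}(c):
\[
U_1(1+\psi)=P\Big[\frac{U_1^p}{\sum_iU_i^p}\,K_\mu v^p\Big]\quad\text{on }\R^{N-1}.
\]
Compose this identity with $Q^{1-j}$ and sum over $j$. The functions $K_\mu$, $v$ and $\sum_iU_i^p$ are $Q$-invariant, and $P$ commutes with $Q$. So the result is $v=P(K_\mu v^p)$ on $\R^{N-1}$.

As $\jb y^NK_\mu v^p$ is bounded, $u=P(K_\mu v^p)$ solves \eqref{Pmu}. It has the symmetries of $v$. The harmonic functions $\|\psi\|_\infty W\pm(u-W)$ vanish at infinity and are nonnegative on the boundary by \eqref{M}. Hence they are nonnegative everywhere.
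\end{proof}

The left side of \eqref{eq} involves neither $k$ nor $(t,\Lambda)$.

\begin{lemma}\label{l3}
There is a compact linear operator $L:L^\infty(S)\to C(S)$, depending only on $N$ and preserving evenness, such that
\begin{equation}\label{L}
\|Lf\|_\infty\le C\|f\|_1^{\frac1{n+1}}\|f\|_\infty^{\frac n{n+1}},\qquad \|Lf\|_1\le C\|f\|_1 .
\end{equation}
If $\int_Sf\omega_i\dd\sigma=0$ for $i=1,\dots,N$, then $\psi=Lf$ solves $\psi-pG\psi=Gf$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the $L^2$-orthogonal projection onto the span of $\omega_1,\dots,\omega_N$, and let $A=I-pG+\Pi$. By Lemma \ref{lG}(a) and the symmetry of $G$, the operator $A$ multiplies the spherical harmonic component of degree $l$ by $1-\frac{n+2}{n+2l}\ne0$ if $l\ne1$, and by $1$ if $l=1$. So $A$ is injective on $C(S)$. By Lemma \ref{lG}(b) and the Fredholm alternative it has a bounded inverse there.

Set $L=A^{-1}G$. This operator commutes with the isometries of $S$. Its compactness and the first bound in \eqref{L} follow from Lemma \ref{lG}(b). It multiplies each spherical harmonic component by a real number, so it is symmetric. With $g=\operatorname{sign}Lf$ we obtain
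\[
\|Lf\|_1=\int_Sf\,Lg\dd\sigma\le C\|f\|_1 .
\]
Finally, if $\Pi f=0$, then $\Pi\psi=0$, and $A\psi=Gf$ is the asserted equation.
\end{proof}

We shall look for $\psi$ in the closed convex set
\[
E=\big\{\psi\in C(S):\ \psi\text{ is even},\ \|\psi\|_\infty\le\rho,\ \|\psi\|_2^2\le\rho\e\big\}.
\]

\begin{proposition}\label{p2}
For large $k$ and all $(\psi,t,\Lambda)\in E\times D$,
\[
\|R\|_\infty\le Ck^{2/n},\qquad \|R-\e H\|_1\le C\rho\e,\qquad LR\in E .
\]
\end{proposition}

\begin{proof}
The first bound follows from $\Theta\le k^{2/n}$. For the second, write
\begin{align*}
R-(K_\mu\Theta-1)={}&K_\mu\Theta\big[(1+M\psi)^p-(1+\psi)^p\big]\\
&+(K_\mu\Theta-1)\big[(1+\psi)^p-1\big]+\big[(1+\psi)^p-1-p\psi\big].
\end{align*}
By \eqref{M} and \eqref{point}, the first two terms are $O(\rho\e\jb z^n)$. The third is $O(\psi^2)$. So the right side has $L^1$ norm at most $C\rho\e$, and Lemma \ref{l2} gives the second bound.

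In particular $\|R\|_1\le C\e$. By \eqref{L}, \eqref{scales} and $\theta\le1/N$,
\begin{gather*}
\|LR\|_\infty\le C(k^2\e)^{\frac1{n+1}}\le Ch^{\frac2{N-1}}=o(\rho),\\
\|LR\|_2^2\le\|LR\|_\infty\|LR\|_1=o(\rho\e),
\end{gather*}
uniformly on $E\times D$. Since $LR$ is even, it belongs to $E$ for large $k$.
\end{proof}

\section{Finite-dimensional reduction}\label{s4}

On $E\times D$ define
\[
F_i(\psi,t,\Lambda)=\frac1\e\int_SR\,\omega_i\dd\sigma,\qquad i=1,\dots,N .
\]
Since $R$ is even, $F_2=\dots=F_{N-1}=0$. By Lemma \ref{l3}, equation \eqref{eq} therefore holds as soon as
\begin{equation}\label{system}
\psi=LR,\qquad F_1=F_N=0 .
\end{equation}

\begin{proposition}\label{p3}
The rectangle $D$ can be chosen so that the following holds on $E\times D$ for all large $k$.
\begin{itemize}
\item[(a)] $F_1>0$ if $t=-t_0$, and $F_1<0$ if $t=t_0$.
\item[(b)] $F_N>0$ if $\Lambda=L_0$, and $F_N<0$ if $\Lambda=L_1$.
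\item[(c)] If $F_1=0$, then $|t|\le C\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $\jb z^n\omega_1$ is odd in $z_1$. So for any fixed $D$, Proposition \ref{p2} gives
\begin{equation}\label{F}
\begin{aligned}
F_1&=-c_0\Lambda^{-m}\alpha(t)+O(\rho),\\
F_N&=\Lambda^{-n}\big[pB_k\gamma-c_0\beta(t)\Lambda^{n-m}\big]+O(\rho),
\end{aligned}
\end{equation}
where
\begin{gather*}
\alpha(t)=\int_S|z_1+t|^m\omega_1\dd\sigma,\qquad
\beta(t)=\int_S|z_1+t|^m\omega_N\dd\sigma,\\
\gamma=\int_S\jb z^n\omega_N\dd\sigma .
\end{gather*}
By \eqref{tail} and dominated convergence, $\alpha$ and $\beta$ are of class $C^1$, and
\[
\alpha(0)=0,\qquad \alpha'(0)=2m\int_S|z_1|^m\jb z^{-2}\dd\sigma>0 .
\]
The inversion $z\mapsto z/|z|^2$ is the reflection $\omega_N\mapsto-\omega_N$, so it preserves $\sigma$. At almost every point of the hemisphere $\{\omega_N>0\}=\{|z|>1\}$, the functions $|z_1|^m$ and $\jb z^n$ are larger than at the reflected point. Hence $\beta(0)>0$ and $\gamma>0$.

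Fix $t_0\in(0,1]$ such that $\alpha'\ge\alpha'(0)/2$ and $\beta\ge\beta(0)/2$ on $[-t_0,t_0]$. Recall that $m<n$ and that $B_k$ lies between two positive constants. We can thus fix $L_0$ small and $L_1$ large so that, for all $k$ and $|t|\le t_0$, the bracket in \eqref{F} is at least $c$ at $\Lambda=L_0$ and at most $-c$ at $\Lambda=L_1$. These choices depend only on $N,m,c_0,r_0$. Since $\rho\to0$, all three claims now follow from \eqref{F}.
\end{proof}

\section{Proof of Theorems \ref{t2} and \ref{t1}}\label{s5}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix a large $k$. Let $\pi_D:\R^2\to D$ be the nearest point projection, which truncates each coordinate to its interval. By Proposition \ref{p2},
\[
\Phi(\psi,t,\Lambda)=\big(LR,\ \pi_D(t+F_1,\,\Lambda+F_N)\big)
\]
maps the nonempty closed convex set $E\times D\subset C(S)\times\R^2$ into itself. Its image is relatively compact, because $L$ is compact and $\|R\|_\infty\le Ck^{2/n}$.

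We check that $\Phi$ is continuous. For each fixed $z$, the values of $\Theta$ and $M\psi$ depend continuously on $(\psi,t,\Lambda)$. The function $z\mapsto K_\mu(x_1+z/\Lambda)$ depends continuously on $(t,\Lambda)$ in $L^1_{\rm loc}$, since translations and dilations act continuously on that space. All these functions are uniformly bounded for fixed $k$, so $R:E\times D\to L^1(S)$ is continuous. Hence $F_1$ and $F_N$ are continuous. By the first bound in \eqref{L}, so is $LR:E\times D\to C(S)$.

Schauder's theorem states that a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact \cite[Corollary 11.2]{GT}. Let $(\psi,t,\Lambda)$ be a fixed point of $\Phi$. If $F_1>0$ there, the truncation of $t+F_1$ can equal $t$ only when $t=t_0$. This contradicts Proposition \ref{p3}(a). In the same way, $F_1<0$ forces $t=-t_0$, $F_N>0$ forces $\Lambda=L_1$, and $F_N<0$ forces $\Lambda=L_0$. Each of these contradicts Proposition \ref{p3}. So \eqref{system} holds, and with it \eqref{eq}.

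Proposition \ref{p1} now gives a positive, even, $Q$-invariant solution $u_k=W+\phi_k$ of \eqref{Pmu} with $|\phi_k|\le\rho W$. Proposition \ref{p3}(c) gives $|r-\mu r_0|\le C\rho$. Since $\rho=\mu^{-m\theta/(2n)}$, the stated bounds hold with $\bar\theta=m\theta/(4n)$. Finally, $W(\bar y,y_N)\le W(\bar y,0)\le C$ by \eqref{Wmax}, so $\|\phi_k\|_\infty\le C\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We have $u_k(x_1)\ge\frac12U_1(x_1)\ge c$. The boundary point $y^*=r_k(\cos\frac\pi k,\sin\frac\pi k,0,\dots,0)$ satisfies $|y^*|=|x_1|$ and lies at distance at least $c/h$ from every $x_j$. By \eqref{Wmax}, $u_k(y^*)\le2W(y^*)\le C\e$. So for large $k$ the function $u_k$ is not radial on the boundary.

The functions $\mu^{n/2}u_k(\mu\,\cdot)$ are therefore non-radial solutions of \eqref{P}. Each is bounded, and their suprema are at least $c\mu^{n/2}\to\infty$. Hence infinitely many of them are distinct.
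\end{proof}

\section{Appendix: basic facts on the single layer potential}\label{s6}

\begin{lemma}\label{lG}
\begin{itemize}
\item[(a)] If $Y$ is a spherical harmonic of degree $l$, then $GY=\frac n{n+2l}Y$. In particular $G1=1$.
\item[(b)] The operator $G:L^\infty(S)\to C(S)$ is compact, and
\[
\|Gf\|_\infty\le C\|f\|_1^{\frac1{n+1}}\|f\|_\infty^{\frac n{n+1}}.
\]
\item[(c)] For $f\in L^\infty(S)$ we have $U_1\,Gf=P(U_1^pf)$ on $\R^{N-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $w(x)=|x|^lY(x/|x|)$ for $|x|\le1$ and $w(x)=|x|^{-n-l}Y(x/|x|)$ for $|x|\ge1$. This function is continuous in $\R^N$, harmonic off $S$, and vanishes at infinity. Its radial derivative drops by $(n+2l)Y$ across $S$. So $w$ is the convolution of the measure $(n+2l)|S|\,Y\dd\sigma$ with the fundamental solution $(n|S|)^{-1}|x|^{-n}$. On $S$ this reads $Y=\frac{n+2l}nGY$.

(b) For $\lambda>0$ let $G_\lambda$ be the operator with kernel $\min\{|\omega-\omega'|^{-n},\lambda^{-n}\}$. This kernel is continuous, so $G_\lambda:L^\infty(S)\to C(S)$ is compact by the Arzel\`a--Ascoli theorem. Since $S$ has dimension $n+1$,
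\[
\|(G-G_\lambda)f\|_\infty\le C\lambda\|f\|_\infty,\qquad \|G_\lambda f\|_\infty\le\lambda^{-n}\|f\|_1 .
\]
Letting $\lambda\to0$ shows that $G$ maps $L^\infty(S)$ compactly into $C(S)$. For $f\neq0$, the choice $\lambda^{n+1}=\|f\|_1/\|f\|_\infty$ gives the inequality.

(c) We have $|\omega-\omega'|=2|z-z'|\jb z^{-1}\jb{z'}^{-1}$ and $U_1=(n\Lambda)^{n/2}\jb z^{-n}$. Written in the variable $z$, both sides equal
\[
\frac{2(n\Lambda)^{n/2}}{|S|}\int_{\R^{N-1}}\frac{f(z')}{|z-z'|^n\jb{z'}^N}\dd z' .\qedhere
\]
\end{proof}

\end{document}
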